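\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label={\upshape(\roman*)}}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{NaC}{Notations and conventions}
\numberwithin{equation}{section}

\newcommand{\CB}{\mathcal B}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CS}{\mathcal S}
\newcommand{\CU}{\mathcal U}
\newcommand{\CX}{\mathcal X}
\newcommand{\CY}{\mathcal Y}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\hM}{\hat{\mathcal M}}
\newcommand{\LY}{\mathcal{L}\mathcal{Y}}
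\newcommand{\rL}{\mathrm L}
\newcommand{\rH}{\mathrm H}
\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BL}{\mathbb L}
\newcommand{\BT}{\mathbb T}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BPS}{\mathcal{BPS}^{(0)}}
\newcommand{\pH}{{}^{\mathrm p}\mathcal H}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\DR}{\mathrm{DR}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Crit}{Crit}

\title{A short proof of multiplicative dimensional reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kinjo's multiplicative dimensional reduction theorem identifies the BPS sheaf of the loop stack of a $0$-shifted symplectic stack with the BPS sheaf of its torsion loops. We give a short proof in full generality. The Jordan decomposition identifies the loops whose $n$-th power is unipotent with the nilpotent cone in the shifted cotangent stack of the $n$-torsion loops, and the homotopy formula of the Poincar\'e lemma matches the d-critical structures near these loci. The theorem then follows from base change for sections with support. No degeneration of the loop stack and no Donaldson--Thomas sheaves in families are needed.
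\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivations}

An oriented $(-1)$-shifted symplectic stack $\CX$ carries a Donaldson--Thomas (DT) perverse sheaf $\varphi_{\CX}$ \cite{BBBBJ}. A $0$-shifted symplectic stack $\CY$ gives rise to two such stacks: the shifted cotangent stack $\mathrm T^*[-1]\CY$ and the loop stack $\LY=\Map(S^1,\CY)$. For the first, dimensional reduction \cite{Kin22} identifies the cohomology of the DT sheaf with the Borel--Moore homology of $\CY$. The second is the one that occurs in topology: if $\CY$ is the character stack of a surface $\Sigma$, then $\LY$ is the character stack of $\Sigma\times S^1$.

Kinjo \cite{Kin25} found a dimensional reduction for $\LY$ at the level of the BPS sheaves of \cite{BDINKP}, and used it to reformulate topological mirror symmetry for $G$-Higgs bundles. His proof degenerates $\LY$ to $\mathrm T^*[-1]\CY$. The total space of the degeneration is given a good moduli space, a relative exact symplectic structure and an orientation, so that the perverse pullbacks of \cite{KKPS} provide a DT sheaf for the family. Equivariant Artin approximation shows that the family is locally trivial, and a specialization map then proves the theorem over the constant loops. The other torsion loops are reached through an iterated loop stack.

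The purpose of this paper is to prove the theorem by comparing the two sides directly.

\subsection{Main result}

Let $\CY$ be a $0$-shifted symplectic stack with a good moduli space $Y$, and put
\[
 \CL_n\CY\coloneqq\Map(\mathrm B(\BZ/n\BZ),\CY),\qquad \CL_{\tor}\CY\coloneqq\operatorname*{colim}_n\CL_n\CY,
\]
where the integers $n>0$ are ordered by divisibility. These stacks are $0$-shifted symplectic. We denote their good moduli spaces by $\rL_nY$ and $\rL_{\tor}Y$, and that of the loop stack by $\tilde p\colon\LY\to\rL Y$. There are natural maps $\bar\iota_n\colon\rL_nY\to\rL Y$ and $\bar\iota\colon\rL_{\tor}Y\to\rL Y$.

For a $0$-shifted symplectic stack $\CM$ with good moduli space $M$, let $\hat p\colon\hM\to\hat M$ be the good moduli space of $\hM\coloneqq\mathrm T^*[-1]\CM$, and let $0_M\colon M\to\hat M$ be the zero section. The zeroth BPS sheaves are the perverse sheaves
\[
 \BPS_{\rL Y}\coloneqq\pH^0(\tilde p_*\varphi_{\LY}),\qquad
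 \BPS_{\hat M}\coloneqq\pH^0(\hat p_*\varphi_{\hM}),\qquad
 \BPS_M\coloneqq0_M^*\BPS_{\hat M},
\]
formed with the standard orientations recalled in Section~\ref{sec-bps}.

\begin{theorem}[= Theorem~\ref{thm-main}; Kinjo {\cite[Theorem 4.1]{Kin25}}]
The perverse sheaves $\BPS_{\rL Y}$ and $\bar\iota_*\BPS_{\rL_{\tor}Y}$ are naturally isomorphic.
\end{theorem}

We deduce this from a comparison that holds in all perverse degrees.

\begin{proposition}[= Proposition~\ref{prop-compare}]
For $\CM=\CL_n\CY$, we have a natural isomorphism of complexes $\bar\iota_n^!\,\tilde p_*\varphi_{\LY}\cong0_M^!\,\hat p_*\varphi_{\hM}$.
\end{proposition}

A point of $\hM$ is a point $y$ of $\CY$ with an $n$-torsion automorphism $g$ and an infinitesimal automorphism $\xi$ commuting with $g$. The proof uses the holomorphic map of classical stacks
\[
 \varepsilon\colon(y,g,\xi)\longmapsto(y,ge^{\xi}),
\]
and rests on two observations. First, along the path $t\mapsto(y,g,t\xi)$ and along its image, the two symplectic forms have the same contraction with $\partial_t$. This forces $\varepsilon$ to preserve the d-critical structures near the locus where $\xi$ is nilpotent. Second, a BPS sheaf is a \emph{lowest} perverse cohomology sheaf, so it can be computed after $!$-restriction to its support. Since $!$-restriction commutes with pushforward, only the nilpotent locus matters, and there $\varepsilon$ is algebraic: it is the Jordan decomposition.

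Several ingredients come from earlier work. The determination of the support (Proposition~\ref{prop-support}) follows Kinjo's argument \cite[Proposition 4.2]{Kin25}, and uses the same general vanishing theorem of \cite{BDINKP}. We include the proof, and use no result of \cite{Kin25}. The idea of comparing DT sheaves through an analytic exponential, testing d-critical structures on formal neighbourhoods, is due to Kaubrys \cite{Kau24,Kau25}. He shows, by applying the AKSZ construction to $\mathrm B\hat{\mathbb G}_{\mathrm a}\to\mathrm B\mathbb G_{\mathrm a}\leftarrow S^1$, that the formal exponential of Ben-Zvi and Nadler \cite{BZN} is symplectic. Using derived analytic geometry, he deduces a loop dimensional reduction for certain moduli of objects in $2$-Calabi--Yau categories. He names two obstacles to the general case: the exponential need not be surjective, and a theory of good moduli spaces for analytic stacks is lacking. The factor $g$ in $\varepsilon$ avoids the first, and $!$-restriction avoids the second. The Jordan decomposition is also the basis of the localization theorem for loop spaces in \cite{Chen}. The volume form with which we compare orientations is the symplectic volume form of Naef and Safronov \cite{NS}, of which we give an elementary construction.

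\begin{NaC}\leavevmode
\begin{itemize}
\item We work over $\BC$, with derived $1$-Artin stacks that are locally of finite presentation and have affine diagonal. Points are $\BC$-points unless stated otherwise, and $G_x$ is the stabilizer of $x$.
\item We write $\CX_{\cl}$ for the classical truncation, $\CX_{\red}$ for its reduction and $\CX^{\an}$ for the analytification of $\CX_{\cl}$. Good moduli spaces are regarded as classical algebraic spaces.
\item Constructible sheaves have rational coefficients and live on analytifications. All functors are derived.
\end{itemize}
\end{NaC}

\section{Torsion loop stacks}

In this section, we construct the map $\varepsilon$. Fix a $0$-shifted symplectic stack $(\CY,\omega_{\CY})$ with good moduli space $Y$ and an integer $n>0$, and write
\[
 \CM\coloneqq\CL_n\CY,\qquad M\coloneqq\rL_nY .
\]
By \cite[Theorem 3.3]{FPSS}, $\CM$ is a derived Artin stack, $\CM\to\LY$ is a closed immersion, and $\CL_d\CY\to\CL_n\CY$ is an open and closed immersion for $d\mid n$. The stacks $\LY$, $\CM$ and $\hM$ are affine over $\CY$, so they have good moduli spaces, and the good moduli space of a closed substack is its scheme-theoretic image \cite[Lemma 4.14]{Alp}. In particular, $\bar\iota_n$ and $0_M$ are closed immersions. We regard $\CM$ as a closed substack of both $\LY$ and $\hM$.

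The AKSZ construction \cite[Theorem 2.5]{PTVV} gives the $(-1)$-shifted symplectic form $\omega_{\LY}=\int_{S^1}\mathrm{ev}^*\omega_{\CY}$. It also gives the $0$-shifted symplectic form $\omega_{\CM}$, which is the pullback of $\omega_{\CY}$; here $\BT_{\CM}$ is the $\BZ/n\BZ$-invariant summand of the pullback of $\BT_{\CY}$. The form $\omega_{\hM}$ is the de Rham differential of the Liouville form \cite[Theorem 2.2]{Cal}. We identify $\hM$ with $\mathrm T[-1]\CM$ by means of $\omega_{\CM}$. For a classical affine scheme $T$ we then have
\begin{align*}
 \LY(T)&=\{(y,h)\mid y\in\CY(T),\ h\in\Aut(y)\},\\
 \CM(T)&=\{(y,g)\in\LY(T)\mid g^n=1\},\\
 \hM(T)&=\{(y,g,\xi)\mid(y,g)\in\CM(T),\ \xi\in\Lie\Aut(y)=\rH^{-1}(y^*\BT_{\CY}),\ \mathrm{Ad}_g\,\xi=\xi\}.
\end{align*}

Let $\rho\colon\CX\to\CZ$ be either of the projections $\LY\to\CY$ and $\hM\to\CM$. Its fibres are groups, and left translation identifies the relative tangent complex with $\rho^*\BT_{\CZ}[-1]$. Thus we have a fibre sequence
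\begin{equation}\label{eq-tangent}
 \rho^*\BT_{\CZ}[-1]\xrightarrow{\ j\ }\BT_{\CX}\xrightarrow{\ d\rho\ }\rho^*\BT_{\CZ}.
\end{equation}
The next lemma is all that we need to know about the two $(-1)$-shifted forms.

\begin{lemma}\label{lem-forms}
In both cases, the following hold.
\begin{enumerate}
\item The restriction of the closed form $\omega_{\CX}$ to $\CM$ is homotopic to zero.
\item As pairings $\rho^*\BT_{\CZ}[-1]\otimes\BT_{\CX}\to\CO_{\CX}[-1]$, we have
\[
 \omega_{\CX}(j(a),b)=\pm\,\omega_{\CZ}(a,d\rho(b)),
\]
with a sign depending only on conventions.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\hM$, the Liouville form is the image of the tautological section of $\rho^*\BL_{\CM}[-1]$. This section vanishes on the zero section, and its derivative along the fibres is the identity. These two facts give (i) and (ii); see also \cite[\S2]{Cal}.

For $\LY$, the evaluation map on $\CM\times S^1$ factors through $\CM\times\mathrm B(\BZ/n\BZ)$. The fundamental class of $S^1$ dies in $\rH_1(\mathrm B(\BZ/n\BZ);\BC)=0$, which gives (i). For (ii), let $F=\mathrm{ev}^*\BT_{\CY}$, viewed as a local system of complexes on $S^1$, and let $F_0$ be its fibre at the base point $0$. By \cite[proof of Theorem 2.5]{PTVV}, $\BT_{\LY}$ is the cochain complex $\mathrm C^*(S^1;F)$, and its pairing is the cup product followed by $\omega_{\CY}$ and integration. The sequence \eqref{eq-tangent} is
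\[
 \mathrm C^*(S^1,0;F)\to\mathrm C^*(S^1;F)\to F_0 .
\]
Cut the circle open at $0$. The first term becomes $\mathrm C^*([0,1],\{0,1\};F)$, and its cup product with $\mathrm C^*(S^1;F)$ factors through the pullback to $\mathrm C^*([0,1];F)\simeq F_0$. On the interval, $F$ and its pairing are constant, so the resulting pairing on $F_0[-1]\otimes F_0$ is $\pm\omega_{\CY}$.
\end{proof}

Negating the identification $\hM\cong\mathrm T[-1]\CM$ changes the sign in (ii) for $\hM$. We normalize it so that the sign is the same in the two cases.

The rest of this section concerns classical stacks. By \cite[Theorem 4.12]{AHR}, \'etale locally on $Y$ we have $\CY_{\cl}=R/G$ with $R$ affine and $G$ reductive. Embedding $G$ in $\GL_N$ and replacing $R$ with $R\times^G\GL_N$, we may take $G=\GL_N$. Choose an equivariant closed embedding of $R$ in a representation $V$. In such a \emph{chart}, the truncations of $\LY$ and $\hM$ are the quotients by $\GL_N$ of the affine schemes
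\begin{align*}
 Q&=\{(y,h)\in R\times\GL_N\mid hy=y\},\\
 \hat Q&=\{(y,g,\xi)\in R\times\GL_N\times\mathfrak{gl}_N\mid gy=y,\ g^n=1,\ g\xi=\xi g,\ \xi y=0\},
\end{align*}
and their good moduli spaces are the affine GIT quotients. As operators on $V$, we have
\begin{equation}\label{eq-factor}
 e^{\xi}-1=\bigl(1+\xi/2!+\xi^2/3!+\cdots\bigr)\,\xi .
\end{equation}
Hence $(y,g,\xi)\mapsto(y,ge^\xi)$ is an equivariant holomorphic map $\hat Q^{\an}\to Q^{\an}$. It does not depend on the chart: over any analytic base, $t\mapsto e^{t\xi}$ is the unique one-parameter subgroup of $\Aut(y)$ with derivative $\xi$. We obtain a representable morphism
\[
 \varepsilon\colon\hM^{\an}\longrightarrow(\LY)^{\an}
\]
over $\CY^{\an}$, which is the identity on $\CM^{\an}$. We study it along the closed substacks
\[
 \CN\coloneqq\hat p^{-1}(M)_{\red}\subset\hM,\qquad\CJ\coloneqq\tilde p^{-1}(M)_{\red}\subset\LY .
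\]

\begin{lemma}\label{lem-closed}\leavevmode
\begin{enumerate}
\item At a closed point $(y,h)$ of $\LY$, the element $h$ is semisimple. At a closed point $(y,g,\xi)$ of $\hM$, the element $\xi$ is semisimple.
\item $\CJ$ is the locus where $h^n$ is unipotent, and $\CN$ is the locus where $\xi$ is nilpotent.
\end{enumerate}
\end{lemma}

\begin{proof}
The stabilizer of a closed point is reductive. The element $h$ is central in the stabilizer, and $\xi$ is central in the Lie algebra of the stabilizer. This proves (i).

Work in a chart. A point $(y,h)$ lies in $\CJ$ if and only if the closed point $(y_0,h_0)$ in its closure lies in $\CM$, that is, $h_0^n=1$. The matrix $h_0$ is semisimple and has the same characteristic polynomial as $h$, so this means that $h^n$ is unipotent. The same argument with the characteristic polynomial of $\xi$ describes $\CN$.
\end{proof}

\begin{proposition}\label{prop-jordan}
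The map $\varepsilon$ is \'etale at every point of $\CN$, and it restricts to an isomorphism of algebraic stacks $\CN\cong\CJ$ over $M$.
\end{proposition}

\begin{proof}
Work in a chart, and let $A$ be a finitely generated $\BC$-algebra. If $\xi\in\mathfrak{gl}_N(A)$ is nilpotent, then the first factor in \eqref{eq-factor} is invertible on $V\otimes A$, so $\xi y=0$ is equivalent to $e^\xi y=y$. It follows that $\varepsilon$ is a bijection
\[
 \{(y,g,\xi)\in\hat Q(A)\mid\xi\text{ nilpotent}\}\xrightarrow{\ \sim\ }\{(y,h)\in Q(A)\mid h^n\text{ unipotent}\},
\]
with inverse $\xi=\frac1n\log(h^n)$, $g=he^{-\xi}$. All the series here are finite. Taking $A$ Artinian local, we see that $\varepsilon$ induces isomorphisms of completed local rings along $\CN$, so it is a local biholomorphism there. Taking $A$ reduced, we obtain $\CN\cong\CJ$.

Each of $\CN$, $\CJ$ and their common substack $\CM_{\red}$ has good moduli space $M_{\red}$. The isomorphism is the identity on $\CM_{\red}$, so it induces the identity of $M_{\red}$.
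\end{proof}

\section{BPS sheaves}\label{sec-bps}

In this section, we state the general facts on DT and BPS sheaves that we use.

For a scheme or analytic space $T$, locally embedded with ideal $I$ in a smooth space $U$, Joyce \cite[\S2.1]{Joy} defines the sheaf
\[
 \CS_T=\ker\bigl(d\colon\CO_U/I^2\to\Omega_U/I\Omega_U\bigr).
\]
It is independent of the embedding, has pullbacks $f^\star$ along arbitrary morphisms, and extends to stacks by smooth descent.

Let $\CX$ be a $(-1)$-shifted symplectic stack. By \cite[Theorems 2.10 and 3.18]{BBBBJ}, $\CX_{\cl}$ has a smooth cover by schemes $\Crit(f)$, with $f$ vanishing on $\Crit(f)_{\red}$, on which the pullback of $\omega_{\CX}$ is homotopic to the restriction of the standard form of the derived critical locus. The \emph{d-critical structure} $s_{\CX}\in\Gamma(\CX_{\cl},\CS)$ equals $f+I^2$ on these schemes.

An \emph{orientation} of $\CX$ is a square root of $\det\BL_{\CX}$ on $\CX_{\red}$, or dually of $\det\BT_{\CX}$. The standard orientations are as follows.
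\begin{itemize}
\item For $\LY$, the sequence \eqref{eq-tangent} gives a trivialization $\theta$ of $\det\BT_{\LY}$, and the square root is the trivial line bundle.
\item For $\hM$, the square root is $\rho^*\det\BT_{\CM}$, through the isomorphism
\begin{equation}\label{eq-cot-ori}
 \det\BT_{\hM}\cong\rho^*\bigl(\det(\BL_{\CM}[-1])\otimes\det\BT_{\CM}\bigr)\cong\rho^*(\det\BT_{\CM})^{\otimes2}.
\end{equation}
\end{itemize}
At a point $x\in\CX$, the form $\omega_{\CX}$ pairs $\rH^k(\BT_{\CX,x})$ perfectly with $\rH^{1-k}(\BT_{\CX,x})$. This gives an isomorphism
\[
 \kappa_x\colon\det\BT_{\CX,x}\cong\bigl(\det\rH^0(\BT_{\CX,x})\otimes\det\rH^{-1}(\BT_{\CX,x})^{-1}\bigr)^{\otimes2},
\]
whose target depends only on $\CX_{\cl}$. The line bundle $\det\BT_{\CX}|_{\CX_{\red}}$ is determined by the analytic d-critical stack \cite[Theorems 2.28 and 2.56]{Joy}, \cite[Theorem 3.18]{BBBBJ}; see \cite{KPS} for the description of this identification in terms of $\kappa_x$. The DT sheaf is constructed from the oriented analytic d-critical stack \cite[Theorem 6.9]{BBDJS}, \cite[Theorem 4.8]{BBBBJ}, \cite[\S4]{Kin22}. We use these facts in the following form.

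\begin{proposition}\label{prop-dt}
Let $\CX$ and $\CX'$ be oriented $(-1)$-shifted symplectic stacks, $\CU\subset\CX^{\an}$ an open substack, and $f\colon\CU\to(\CX')^{\an}$ a representable \'etale map with $f^\star s_{\CX'}=s_{\CX}$.
\begin{enumerate}
\item There is a canonical isomorphism $\det\BT_{\CX}\cong f^*\det\BT_{\CX'}$ on $\CU_{\red}$. Under $\kappa_x$ and $\kappa_{f(x)}$, its fibre at $x$ is the square of the determinant of $df_x$.
\item If $P$ is the $\BZ/2\BZ$-torsor on $\CU$ of isomorphisms between the two square roots of this line bundle, then canonically $f^*\varphi_{\CX'}\cong\varphi_{\CX}|_{\CU}\otimes_{\BZ/2\BZ}P$.
\end{enumerate}
\end{proposition}

Normalizations of $\kappa_x$ in the literature differ by signs and powers of $2$. This will not matter, since we use (i) only up to algebraic numbers.

We also need the well-known fact that $s_{\CX}$ can be read off from $\omega_{\CX}$ on arbitrary test schemes, for which the Artinian case suffices.

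\begin{lemma}\label{lem-artin}
Let $T$ be the spectrum of a finite-dimensional local $\BC$-algebra, and let $x\colon T\to\CX$ and $x'\colon T\to\CX'$ be maps to $(-1)$-shifted symplectic stacks. If the closed forms $x^*\omega_{\CX}$ and $x'^*\omega_{\CX'}$ are homotopic, then $x^\star s_{\CX}=x'^\star s_{\CX'}$.
\end{lemma}

\begin{proof}
Let $\DR(T)$ be the Hodge-completed derived de Rham complex, with Hodge filtration $F$. Homotopy classes of $(-1)$-shifted closed $2$-forms on $T$ are the elements of $\rH^1(F^2\DR(T))$. From $\tau_{\geq-1}\BL_T=[I/I^2\to\Omega_U|_T]$ we get $\rH^0(\DR(T)/F^2)=\Gamma(T,\CS_T)$. Since $\DR(T)$ computes the singular cohomology of $T$ \cite{Bha}, the kernel of the boundary map
\[
 \partial\colon\Gamma(T,\CS_T)\to\rH^1(F^2\DR(T))
\]
consists of the constants.

On the derived critical locus of $f$, with coordinates $z_k$ and Koszul generators $\eta_k$, the $1$-form $\sum\eta_k\,dz_k$ has internal differential $df$, and its de Rham differential is the standard form. So the standard form restricts on $\Crit(f)$ to the boundary of $f+I^2$, up to a universal sign. Lifting $x$ to a member $\Crit(f)$ of the smooth cover, we get $\partial(x^\star s_{\CX})=\pm[x^*\omega_{\CX}]$, and likewise for $x'$. Thus $x^\star s_{\CX}-x'^\star s_{\CX'}$ is a constant, and it vanishes at the closed point.
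\end{proof}

Finally, we state the vanishing theorem underlying the definition of BPS sheaves.

\begin{proposition}[{\cite[Proposition 7.2.9]{BDINKP}}]\label{prop-vanishing}
Let $\CX$ be an oriented $(-1)$-shifted symplectic stack with a good moduli space $p\colon\CX\to X$. Suppose that $\rH^0(\BT_{\CX,x})$ is a self-dual representation of $G_x^\circ$ for every closed point $x$.
\begin{enumerate}
\item The complex $p_*\varphi_{\CX}$ lies in perverse degrees $\geq0$.
\item If $x$ is closed and a nontrivial central torus of $G_x^\circ$ acts trivially on $\rH^0(\BT_{\CX,x})$, then the stalk of $\pH^0(p_*\varphi_{\CX})$ at $p(x)$ is zero.
\end{enumerate}
\end{proposition}

\section{Multiplicative dimensional reduction}

We keep the notation of Section~2.

\begin{theorem}\label{thm-main}
For every $0$-shifted symplectic stack $\CY$ with a good moduli space $Y$, we have a natural isomorphism of perverse sheaves on $\rL Y$
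\[
 \BPS_{\rL Y}\cong\bar\iota_*\BPS_{\rL_{\tor}Y}.
\]
\end{theorem}

We begin with the supports. The statements about $\hM$ below are contained in \cite[\S7.2]{BDINKP}, but one argument covers both stacks.

\begin{proposition}\label{prop-support}
The complexes $\tilde p_*\varphi_{\LY}$ and $\hat p_*\varphi_{\hM}$ lie in perverse degrees $\geq0$. On each quasi-compact open subspace of $\rL Y$, the sheaf $\BPS_{\rL Y}$ is supported on $\rL_kY$ for some $k$. The sheaf $\BPS_{\hat M}$ is supported on $M$.
\end{proposition}

\begin{proof}
Let $x=(y,h)$ be a closed point of $\LY$. The complex $\BT_{\LY,x}$ is the fibre of $h-1$ acting on $\BT_{\CY,y}$. As $h$ is semisimple and $G_x$ is reductive, we have an isomorphism of $G_x$-representations
\[
 \rH^0(\BT_{\LY,x})\cong\Lie(G_x)\oplus\rH^0(\BT_{\CY,y})^h .
\]
The first summand is self-dual and the second is symplectic, so Proposition~\ref{prop-vanishing} applies. The Zariski closure of $\langle h\rangle$ is a diagonalizable central subgroup of $G_x$ acting trivially on both summands. If $h$ has infinite order, this subgroup contains a nontrivial torus, and the stalk of $\BPS_{\rL Y}$ at $\tilde p(x)$ vanishes. Hence the constructible set of points with nonzero stalk lies in $\bigcup_k\rL_kY$. An irreducible complex variety is not a countable union of proper closed subsets. So on a quasi-compact open subspace finitely many $\rL_kY$ suffice, and therefore a single one does.

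At a closed point $x=(m,\xi)$ of $\hM$, differentiating the equations of $\hat Q$ gives in the same way
\[
 \rH^0(\BT_{\hM,x})\cong\Lie(G_x)\oplus\ker\bigl(\xi\colon\rH^0(\BT_{\CM,m})\to\rH^0(\BT_{\CM,m})\bigr).
\]
We conclude as before, using the Zariski closure of $\{e^{t\xi}\mid t\in\BC\}$, which is a nontrivial torus if $\xi\neq0$.
\end{proof}

We now compare the two pushforwards along $M$.

\begin{proposition}\label{prop-compare}
We have a natural isomorphism of complexes on $M$
\[
 \bar\iota_n^!\,\tilde p_*\varphi_{\LY}\cong0_M^!\,\hat p_*\varphi_{\hM}.
\]
\end{proposition}

To prove it, we apply Proposition~\ref{prop-dt} to $\varepsilon$. The first step is to match the d-critical structures.

\begin{lemma}\label{lem-dcrit}
There is an open substack $\CU\subset\hM^{\an}$ containing $\CN$ on which $\varepsilon$ is \'etale and $\varepsilon^\star s_{\LY}=s_{\hM}$.
\end{lemma}

\begin{proof}
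\'Etaleness is Proposition~\ref{prop-jordan}. By Krull's intersection theorem for $\CO_U/I^2$, a section of $\CS$ vanishes near a point if it vanishes on all infinitesimal neighbourhoods of that point. So let $T$ be as in Lemma~\ref{lem-artin}, and let $x=(y,g,\xi)\in\hM(T)$ with $\xi$ nilpotent. It suffices to show that $x^*\omega_{\hM}$ and $\varepsilon(x)^*\omega_{\LY}$ are homotopic.

Since $\xi$ is nilpotent, we have algebraic maps
\[
 \hat\gamma=(y,g,t\xi)\colon T\times\BA^1\to\hM,\qquad\gamma=(y,ge^{t\xi})\colon T\times\BA^1\to\LY .
\]
Put $\Omega=\gamma^*\omega_{\LY}-\hat\gamma^*\omega_{\hM}$. By Lemma~\ref{lem-forms}~(i) we have $\Omega|_{t=0}\sim0$, and we must show that $\Omega|_{t=1}\sim0$. Both paths move in the fibres of $\rho$ with velocity $j(\xi)$. Since $\omega_{\CM}$ is the pullback of $\omega_{\CY}$, Lemma~\ref{lem-forms}~(ii) shows that both terms of $\Omega$ have the same contraction with $\partial_t$, namely the pullback along $y$ of the covector $\pm\omega_{\CY}(\xi,-)$. Therefore the underlying $2$-form of $\Omega$ satisfies
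\begin{equation}\label{eq-contraction}
 \Omega(\partial_t,-)=0\quad\text{in }\rH^{-1}(\BL_{T\times\BA^1})=\rH^{-1}(\BL_T)[t].
\end{equation}

Now we use the homotopy formula. Choose a cofibrant resolution $A$ of $\CO(T)$, with internal differential $\delta$, and let $D=\delta+d_{\mathrm{dR}}$ be the total differential on forms on $A$. Represent $\Omega$ by a cocycle
\[
 \alpha+dt\wedge\beta,\qquad\alpha\in\prod_{k\geq2}\Omega^k_A[t],\quad\beta\in\prod_{k\geq1}\Omega^k_A[t].
\]
The cocycle condition gives $\partial_t\alpha=D\beta$. By \eqref{eq-contraction}, the $1$-form component of $\beta$ is $\delta c$ for some $c\in\Omega^1_A[t]$. Then $\beta-Dc$ has no $1$-form component, so
\[
 \alpha|_{t=1}-\alpha|_{t=0}=D\int_0^1(\beta-Dc)\,dt
\]
is a coboundary in $F^2\DR(T)$. Thus $\Omega|_{t=1}\sim\Omega|_{t=0}\sim0$.
\end{proof}

The second step is to match the orientations, which is linear algebra. Call a complex $C$ of finite free modules in degrees $-1,0,1$ \emph{symplectic} if it has a graded skew-symmetric pairing, compatible with the differential, which is termwise perfect. A \emph{symplectic basis} of $C$ consists of a basis $a_1,\dots,a_l$ of $C^{-1}$, the dual basis $a_1^*,\dots,a_l^*$ of $C^1$, and a symplectic basis $w_1,\dots,w_{2r}$ of $C^0$, listed in consecutive dual pairs. For a point $m\in\CM$, the cohomology $\rH^*(\BT_{\CM,m})$ is a symplectic complex with zero differential.

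\begin{lemma}[cf.\ \cite{NS}]\label{lem-volume}
The line bundle $\det\BT_{\CM}$ has a canonical trivialization $\vol$ on $\CM_{\red}$, whose value at each point $m$ is, up to sign, the element determined by a symplectic basis of $\rH^*(\BT_{\CM,m})$.
\end{lemma}

\begin{proof}
For a symplectic complex $C$, choose a symplectic basis locally and put
\[
 v(C)=(w_1\wedge\dots\wedge w_{2r})\otimes(a_1\wedge a_1^*\wedge\dots\wedge a_l\wedge a_l^*)^{-1}\in\det C^{\mathrm{even}}\otimes(\det C^{\mathrm{odd}})^{-1}=\det C .
\]
This is independent of the basis. It is multiplicative in orthogonal sums, because both factors have even degree.

Suppose that $C$ is defined over $\BC$ and has nonzero differential. By duality, there is $a\in C^{-1}$ with $da\neq0$. Choose $w\in C^0$ with $\langle da,w\rangle=1$. Then $a,da,w,dw$ span an acyclic symplectic subcomplex $C_0$, always of the same isomorphism type, which splits off orthogonally. Hence $C$ is the orthogonal sum of $\rH^*(C)$ and copies of $C_0$. Let $\sigma=\pm1$ be the image of $v(C_0)$ under $\det C_0\cong\BC$, and set $\vol(C)=\sigma^lv(C)$. Then $\det C\cong\det\rH^*(C)$ sends $\vol(C)$ to $\vol(\rH^*(C))$.

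Define $\vol_m=\vol(\rH^*(\BT_{\CM,m}))$. We check that this is a regular section. Near a point of a smooth atlas of $\CM_{\red}$, represent $\BT_{\CM}$ by a complex $C$ of free modules whose differential vanishes at that point, and $\omega_{\CM}$ by a skew-symmetric pairing on $C$. The pairing is termwise perfect at that point, and hence nearby. There $\vol(C)$ is a regular section, and it has the values $\vol_m$ by the previous paragraph.
\end{proof}

\begin{lemma}\label{lem-orientation}
Let $P$ be the torsor attached to $\varepsilon|_{\CU}$ by Proposition~\ref{prop-dt}. Then $P|_{\CN}$ has a canonical trivialization.
\end{lemma}

\begin{proof}
By \eqref{eq-cot-ori}, $\hat\theta\coloneqq\rho^*\vol^{\otimes2}$ trivializes $\det\BT_{\hM}$. Using Proposition~\ref{prop-dt}~(i), write $\varepsilon^*\theta=u\,\hat\theta$ with $u$ an invertible holomorphic function on $\CU_{\red}$. Then $P$ is the torsor of square roots of $u$. We claim that $u(m)$ is an algebraic number for every point $m\in\CM$. Granting this, $u$ takes algebraic values on all of $\CN$, because each point of $\CN$ has a point of $\CM$ in its closure. A continuous function with countably many values is constant on connected sets. So $u|_{\CN}$ is locally constant, and its principal square root trivializes $P|_{\CN}$.

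To prove the claim, let $m=(y,g)$ and $E^k=\rH^k(\BT_{\CM,m})=\rH^k(\BT_{\CY,y})^g$. For both $\CX=\hM$ and $\CX=\LY$, the sequence \eqref{eq-tangent} gives exact sequences
\begin{equation}\label{eq-ses}
 0\to E^{k-1}\xrightarrow{\ j\ }\rH^k(\BT_{\CX,m})\xrightarrow{\ d\rho\ }E^k\to0 .
\end{equation}
Indeed, for $\hM$ it is split by the zero section, while $\BT_{\LY,m}$ is the fibre of $g-1$ on $\BT_{\CY,y}$ and $g$ has finite order. Fix a symplectic basis $(a,w,a^*)$ of $E$. Through \eqref{eq-ses}, it gives bases
\[
 (a),\qquad(ja,w),\qquad(jw,a^*),\qquad(ja^*)
\]
of $\rH^k(\BT_{\CX,m})$ for $k=-1,0,1,2$, well defined up to unipotent changes. Let $b_{\CX}\in\det\BT_{\CX,m}$ be the element that they determine.

We have $\hat\theta_m=\pm b_{\hM}$, because $\omega_{\CM}$ sends a symplectic basis to its dual basis, up to order and signs. The element $\theta_m$ differs from $b_{\LY}$ by a sign and by the determinants of the connecting maps of \eqref{eq-tangent} on the spaces $\rH^k(\BT_{\CY,y})/E^k$. These determinants are algebraic, since the eigenvalues of $g$ are roots of unity.

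It remains to compare $b_{\hM}$ with $b_{\LY}$. By Lemma~\ref{lem-forms}~(ii), the pairings $\rH^k\otimes\rH^{1-k}\to\BC$ are block triangular in our bases, with determinant $\pm1$. So in both cases $\kappa_m(b_{\CX})$ is, up to sign, the square of the element determined by the bases of $\rH^{-1}$ and $\rH^0$. For $k=-1,0$, the map $d\varepsilon_m$ is the identity on the outer terms of \eqref{eq-ses}, because $\varepsilon$ lies over $\CY$ and the derivative of $\xi\mapsto e^\xi$ at $0$ is the identity. By Proposition~\ref{prop-dt}~(i), $b_{\hM}$ corresponds to $\pm b_{\LY}$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-compare}]
Identify $\CN$ with $\CJ$ by Proposition~\ref{prop-jordan}, and let $q\colon\CN\to M$ be their common projection. Let $i\colon\CN\to\hM$ and $i'\colon\CJ\to\LY$ be the inclusions, so that $i'=\varepsilon\circ i$ on analytifications. Lemma~\ref{lem-dcrit}, Proposition~\ref{prop-dt}~(ii) and Lemma~\ref{lem-orientation} give
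\[
 i'^!\varphi_{\LY}\cong i^!(\varepsilon|_{\CU})^*\varphi_{\LY}\cong i^!\varphi_{\hM}\otimes_{\BZ/2\BZ}P|_{\CN}\cong i^!\varphi_{\hM}.
\]
Since $\CJ$ and $\CN$ are the full preimages of $M$, and taking sections with support commutes with pushforward, we obtain
\[
 \bar\iota_n^!\,\tilde p_*\varphi_{\LY}\cong q_*i'^!\varphi_{\LY}\cong q_*i^!\varphi_{\hM}\cong0_M^!\,\hat p_*\varphi_{\hM}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $\rL_n^\circ Y\subset\rL_nY$ be the complement of the subspaces $\rL_dY$ for the proper divisors $d$ of $n$. It is open and closed in $\rL_nY$. We have $\rL_{\tor}Y=\coprod_n\rL_n^\circ Y$, and the $\rL_n^\circ Y$ are pairwise disjoint closed subspaces of $\rL Y$. By Proposition~\ref{prop-support}, there is a locally finite decomposition
\[
 \BPS_{\rL Y}=\bigoplus_n\CB_n,
\]
where $\CB_n$ is a perverse sheaf supported on $\rL_n^\circ Y$.

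For a closed immersion $i$, the functor $i^!$ is left t-exact for the perverse t-structure. Hence $\pH^0(i^!K)\cong\pH^0(i^!\,\pH^0(K))$ whenever $K$ lies in perverse degrees $\geq0$. By Proposition~\ref{prop-support}, this applies to both sides of Proposition~\ref{prop-compare}, and gives
\[
 \pH^0\bigl(\bar\iota_n^!\,\BPS_{\rL Y}\bigr)\cong\pH^0\bigl(0_M^!\,\BPS_{\hat M}\bigr)\cong\BPS_{\rL_nY}.
\]
The second isomorphism holds because $\BPS_{\hat M}$ is supported on $M$. Restricting to $\rL_n^\circ Y$, we find
\[
 \CB_n\cong\BPS_{\rL_{\tor}Y}\big|_{\rL_n^\circ Y}.
\]
Thus $\bar\iota_*\BPS_{\rL_{\tor}Y}\cong\prod_n\CB_n$, which equals $\bigoplus_n\CB_n=\BPS_{\rL Y}$ by local finiteness. No choices have been made apart from universal sign conventions and the branch of the square root.
\end{proof}

\begin{remark}
Theorem~\ref{thm-main}, like \cite[Theorem 4.1]{Kin25}, concerns perverse sheaves. Kinjo adds in \cite[Remark 4.9]{Kin25} that his isomorphism can be upgraded to mixed Hodge modules. We indicate, without claiming a full proof, why the transcendence of $\varepsilon$ is no obstacle to the same upgrade. The bijection in the proof of Proposition~\ref{prop-jordan} identifies the normal cones of $\CN$ and $\CJ$ algebraically. The Verdier specializations \cite[\S2.30]{Sai} of the two DT sheaves are algebraic monodromic mixed Hodge modules on this cone, and Lemmas~\ref{lem-dcrit} and~\ref{lem-orientation} identify their underlying perverse sheaves. Compatibility with the filtrations is local in the analytic topology, where the Hodge version of \cite[Theorem 6.9]{BBDJS} applies. The functors $i^!$ and $i'^!$ are recovered by $!$-restriction to the zero section of the cone, and the remaining steps are algebraic.
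\end{remark}

\end{document}
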